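\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tgpagella}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\qcr}[1]{\ulcorner #1\urcorner}
\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\KF}{\textnormal{KF}}
\newcommand{\WKF}{\textnormal{WKF}}
\newcommand{\KL}{\textnormal{KL}}
\newcommand{\Cons}{\textnormal{Cons}}
\newcommand{\Th}{\textnormal{Th}}
\newcommand{\ACA}{\textnormal{ACA}}
\newcommand{\AC}{\Sigma^1_1\textnormal{-AC}}
\newcommand{\DC}{\Sigma^1_1\textnormal{-DC}}
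\newcommand{\sub}{\textnormal{sub}}
\newcommand{\st}{\textnormal{st}}
\newcommand{\pr}{\textnormal{pr}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\conc}{{}^\frown}
\newcommand{\Gs}{\Gamma_{\mathrm{s}}}
\newcommand{\Gw}{\Gamma_{\mathrm{w}}}

\title{Bounded induction and the definability of\\ strong Kleene truth in weak Kleene truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Kripke--Feferman theory of truth $\KF$, even together with the axiom of consistency, is relatively definable in its weak Kleene variant $\WKF$. The definition is $\Delta_1$, and $\Delta_0$-induction for the truth predicate suffices to verify it. Without induction no such definition exists. We also show that $\WKF$ defines an $\omega$-model of $\Sigma^1_1$ dependent choice. Consequently all these theories are definable in one another.
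\end{abstract}

\section{Introduction}

Our subject is the relative definability of self-applicable truth predicates. Let $\Th_1$ and $\Th_2$ extend Peano Arithmetic, and let $\Th_2$ be formulated with one additional predicate $T$. Following Fujimoto \cite{fujimoto}, we call $\Th_2$ \df{definable} in $\Th_1$ if there is a formula $\tau(x)$ such that $\Th_1$ proves all the axioms of $\Th_2$ with $\tau$ put in place of $T$. The arithmetical vocabulary is left untouched. In this situation every arithmetical theorem of $\Th_2$ is provable in $\Th_1$, and the arithmetical part of every model of $\Th_1$ expands to a model of $\Th_2$.

Philosophically, definability makes precise the claim that one conception of truth offers no resources beyond those of another. Comparing arithmetical consequences is too coarse for this purpose, since a typed and a type-free theory may prove the same arithmetical sentences. Logically, a definition is a particularly strong kind of reduction. It translates proofs line by line and applies to all models at once.

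A basic test case comes from Kripke's theory of truth \cite{kripke}, which depends on a scheme for evaluating sentences with defective parts. Under the strong Kleene scheme, one true disjunct makes a disjunction true. Under the weak Kleene scheme, one defective part makes the whole sentence defective. The corresponding axiomatic theories $\KF$ and $\WKF$ have the same arithmetical consequences, and one would like to know whether the choice of the scheme makes a conceptual difference. We show that it does in the absence of induction for the truth predicate, and that the difference disappears once we add the bounded induction which Wcisło and Łełyk \cite{wl} studied for typed truth.

We first fix the notation.

\begin{convention}\
\begin{itemize}
\item $\PA$ is formulated in a language $\La$ with symbols for all primitive recursive functions, and includes their defining equations. We put $\La_T=\La\cup\{T\}$. The primitive logical symbols are $\neg,\vee,\exists$.
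\item Syntactic objects are identified with their codes. A \df{sentence} is a sentence of $\La_T$, possibly nonstandard. We write $\num{x}$ for the numeral of $x$ and $t^\circ$ for the value of a closed term $t$.
\item $\langle x,y\rangle$ is the usual pairing function, with projections $\pr_0,\pr_1$. The \df{columns} of a set $W$ are the sets $(W)_n=\{y\mid\langle n,y\rangle\in W\}$. The sequence $s$ extended by $n$ is $s\conc n$. Proper extensions of a sequence have greater codes.
\item \df{Arithmetical} formulae may contain free set variables. $\PA^*$ is $\PA$ with induction for all such formulae.
\item An arithmetical formula $\Gamma(x,X)$ determines the \df{operator} $\Gamma(X)=\{x\mid\Gamma(x,X)\}$. It is \df{positive} if its negation normal form has no literal $t\notin X$. A set $X$ is \df{sound} for $\Gamma$ if $X\subseteq\Gamma(X)$.
\item A set \df{decides} a sentence $\phi$ if it contains $\phi$ or $\neg\phi$. It is \df{consistent} if it never contains both.
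\end{itemize}
\end{convention}

\begin{definition}\label{def:operators}
The \df{strong Kleene operator} assigns to $X$ the set $\Gs(X)$ of the following sentences:
\begin{enumerate}
\item $t=t'$, if $t^\circ=t'^\circ$; and $\neg\, t=t'$, if $t^\circ\neq t'^\circ$;
\item $Tt$, if $t^\circ\in X$; and $\neg Tt$, if $t^\circ$ is not a sentence or its negation is in $X$;
\item $\neg\neg\phi$, if $\phi\in X$;
\item $\neg(\phi\vee\psi)$, if $\neg\phi,\neg\psi\in X$; and $\neg\exists v\,\phi$, if $\neg\phi(\num{x})\in X$ for all $x$;
\item $\phi\vee\psi$, if $\phi\in X$ or $\psi\in X$; and $\exists v\,\phi$, if $\phi(\num{x})\in X$ for some $x$.
\end{enumerate}
The \df{weak Kleene operator} $\Gw$ differs only in clause 5, where we also demand that $X$ decide both disjuncts, respectively all the instances $\phi(\num{x})$.
\end{definition}

Both operators are positive, and $\Gw(X)\subseteq\Gs(X)$.

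\begin{definition}
The theories $\KF^-$, $\WKF^-$ and $\KL^-$ extend $\PA$ with the axioms
\[
T=\Gs(T),\qquad T=\Gw(T),\qquad \Gw(T)\subseteq T\subseteq\Gs(T),
\]
respectively. They have no induction for formulae containing $T$. If $\Th^-$ is one of them, then $\Th_0$ is its extension with $\Delta_0$-induction for $\La_T$, and $\Th$ is its extension with full induction. The axiom $\Cons$ says that $T$ is consistent.
\end{definition}

Written out clause by clause, the first two equations are the usual compositional axioms of $\KF$ and $\WKF$. The auxiliary theory $\KL^-$ is contained both in $\KF^-$ and in $\WKF^-$. We will use the following standard fact (see \cite[Proposition 1.4.2]{ks}).

\begin{fact}\label{fact:coded}
Over $\PA$, a predicate satisfies $\Delta_0$-induction iff it is \df{piecewise coded}, that is, its intersection with every interval $[0,m]$ is coded.
\end{fact}

\begin{remark}
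Some supply of function symbols is needed whenever the weak scheme is studied. Cain and Damnjanovic \cite{cd} showed that with addition and multiplication alone, the least fixed point of $\Gw$ may be hyperarithmetical or $\Pi^1_1$-complete, depending on the G\"odel coding. With symbols for the primitive recursive functions this dependence disappears.
\end{remark}

\section{Known results on the definability of truth predicates}

For typed truth the effect of bounded induction is now well understood. Let $\CT_0$ be the theory of compositional truth for arithmetical sentences with $\Delta_0$-induction.

\begin{theorem}[Wcisło--Łełyk \cite{wl}]
$\CT_0$ extended with the global reflection principle for $\PA$ is definable in $\CT_0$.
\end{theorem}

The key observation in the proof is that bounded induction for $T$ yields full induction for suitable parts of $T$. Łełyk \cite{lelyk} later proved global reflection in $\CT_0$ itself. The theory has also turned out to be equivalent to disjunctive correctness \cite{ep} and, very recently, to propositional soundness \cite{cieslinski}.

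For self-applicable truth much less is known about definability, although the arithmetical strength of the main theories was determined long ago. Below, $\AC$ and $\DC$ are the second-order theories of $\Sigma^1_1$ choice and dependent choice with full induction. The subscript $0$ restricts induction to sets.

\begin{theorem}[Feferman \cite{feferman}, Cantini \cite{cantini86,cantini89}, Fujimoto \cite{fujimoto}]
The theories $\WKF$, $\KF$, $\KF+\Cons$, $\AC$ and $\DC$ have the same arithmetical consequences. Moreover, $\WKF$ is definable in $\KF$, and $\KF$ is definable in $\AC$.
\end{theorem}

Halbach \cite{halbach} showed in addition that $\KF$ is definable in its disquotational subtheory PUTB. The remaining reductions pass through cut elimination and ramified systems of height below $\varepsilon_0$. That route cannot produce definitions, because the ramified systems have hyperarithmetical $\omega$-models and $\KF$ has none. Three questions thus arise.
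\begin{enumerate}
\item Is $\KF$ definable in $\WKF$?
\item Is $\KF+\Cons$ definable in $\KF$?
\item Does $\KF$ define an $\omega$-model of $\AC$?
\end{enumerate}
The first two are left unsettled by Fujimoto's systematic comparison \cite{fujimoto}, and we know of no later solution to any of the three. Under restricted induction the two schemes were known to differ. With internal induction, the typed weak Kleene theory is model-theoretically conservative over $\PA$ and the strong one is not \cite{positive}.

We answer all three questions positively, and only bounded induction is needed for the constructions (Theorems \ref{th:main} and \ref{th:dc}). In the Appendix we show that without induction the first answer becomes negative, while the second remains positive.

Several ingredients of our proofs are classical. We use search trees in the style of Sch\"utte \cite{schutte} and the idea of asymmetric interpretation, as in \cite{cantini86,cantini89}. Rathjen and Weiermann \cite{rw} obtain $\omega$-models from well-ordering principles by means of such trees, and Avigad \cite{avigad} obtains fixed points from arithmetical transfinite recursion. Those arguments prove that certain sets exist, given second-order principles about all well-orderings. What we add is a way to make a single, arbitrary truth predicate pick out a branch of the tree, with no appeal to well-foundedness.

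\section{The main result}

Say that a positive operator $\Gamma$ \df{preserves consistency} if $\PA^*$ proves that $\Gamma(X)$ is consistent whenever $X$ is consistent and sound for $\Gamma$.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a positive operator which preserves consistency. There is a formula $T'(x)$ of $\La_T$ such that, provably in $\KL_0$:
\begin{enumerate}
\item $T'$ is consistent and $T'=\Gamma(T')$;
\item $T'$ is piecewise coded;
\item both $T'$ and its complement are $\Sigma_1$-definable in $\La_T$.
\end{enumerate}
In particular, $\KF_0+\Cons$ is definable in $\WKF_0$, and $\KF+\Cons$ is definable in $\WKF$.
\end{theorem}

Before the proof we give an informal outline. The finite approximations to a consistent fixed point of $\Gamma$ form a primitive recursive tree, and we have to define a branch in it. The least fixed point of $\Gw$ over the standard model recognises which subtrees are well-founded, so it can find the leftmost branch. An arbitrary predicate $T$, however, may treat an ill-founded subtree as if it were well-founded.

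We therefore write down sentences describing an iteration of $\Gamma$ along the tree, from left to right. Each node $s$ receives a lower set $L_s$ and an upper set $H_s$. If $T$ fails to evaluate the description of $H_s$ properly, then the failure can be traced to a child of $s$. If it succeeds, then we have actual sets at our disposal, and we use them to find a child whose approximation they confirm. In either case the branch can be continued.

Two things make bounded induction sufficient. First, the sets which $T$ evaluates properly satisfy full induction, just like the partial truth predicates of \cite{wl}. Second, each step along the branch will meet all the requirements below the \emph{code} of the current node. Hence the branch only has to be unbounded, and it does no harm if the lengths of its nodes form a proper cut.

Let us start by checking that the theorem applies to the Kleene operators.

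\begin{lemma}\label{lem:cons}
$\PA$ proves, without induction for $X$, that if $X$ is consistent and sound for $\Gs$, then $\Gs(X)$ is consistent. Hence every positive operator provably contained in $\Gs$ preserves consistency.
\end{lemma}

\begin{proof}
By soundness, $X$ consists of sentences. Suppose that $\phi,\neg\phi\in\Gs(X)$. If $\phi$ is not a negation, then clauses 1, 2, 4 and 5 immediately give a contradiction. If $\phi=\neg\psi$, then $\psi\in X\subseteq\Gs(X)$ by clause 3. By the previous case $\psi$ must be a negation $\neg\chi$. But then $\neg\neg\chi\in\Gs(X)$ gives $\chi\in X$, although $\neg\chi\in X$.
\end{proof}

Next we describe the part of $T$ which behaves classically. A sentence $\phi$ is \df{determinate} if exactly one of $T\phi$, $T\neg\phi$ holds.

\begin{lemma}[Determinate sentences]\label{lem:sent}
$\KL^-$ proves the following.
\begin{enumerate}
\item Equations are determinate, and $T(t=t')\equiv t^\circ=t'^\circ$. If $t^\circ$ is a sentence, then $T(Tt)\equiv T(t^\circ)$, and $Tt$ is determinate iff $t^\circ$ is.
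\item If $\phi,\psi$ are determinate, then so are $\neg\phi$ and $\phi\vee\psi$, and $T(\phi\vee\psi)\equiv T\phi\vee T\psi$. If all the sentences $\phi(\num{x})$ are determinate, then so is $\exists v\,\phi$, and $T(\exists v\,\phi)\equiv\exists x\,T\phi(\num{x})$.
\item All the sentences $\phi(\num{x})$ are determinate iff $\exists v\,(\phi\wedge\neg\phi)$ is determinate and not true.
\end{enumerate}
\end{lemma}

\begin{proof}
The two operators share clauses 1--4, so $T$ satisfies the corresponding equivalences. A true disjunction or existential sentence has a true component, and the converse holds when $T$ decides all the components. This yields items 1 and 2 and the left-to-right direction of item 3.

For the other direction let $\chi$ be $\phi\wedge\neg\phi$, that is, $\neg(\neg\phi\vee\neg\neg\phi)$. Suppose that $T\neg\exists v\,\chi$ and $\neg T\exists v\,\chi$. For every $x$ we have $T\neg\chi(\num{x})$, hence $T(\neg\phi(\num{x})\vee\neg\neg\phi(\num{x}))$, so $T$ decides $\phi(\num{x})$. Since $T$ decides all the sentences $\chi(\num{x})$ and $\exists v\,\chi$ is not true, no $\chi(\num{x})$ is true. By clauses 3 and 4, $\phi(\num{x})$ and $\neg\phi(\num{x})$ are not both true.
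\end{proof}

\begin{definition}
Let $g(\bar a,u)$ be a primitive recursive function whose values are sentences. We say that $g(\bar a,\cdot)$ \df{presents} the set $\{u\mid Tg(\bar a,u)\}$. The set is \df{determinate} if all the sentences $g(\bar a,u)$ are determinate; the presentation will always be clear from the context. If $\Psi(\bar x,X)$ is a standard arithmetical formula, then $\Psi^g(\bar a,\bar x)$ is the $\La_T$-formula obtained by replacing each $t\in X$ with $Tg(\bar a,t)$.
\end{definition}

\begin{lemma}[Determinate sets]\label{lem:sets}
Let $X$ be presented by $g(\bar a,\cdot)$.
\begin{enumerate}
\item In $\KL^-$, ``$X$ is determinate'' is equivalent to a quantifier-free formula of $\La_T$ in the variables $\bar a$.
\item $\KL^-$ proves that if $X$ is determinate, then the sentence $\Psi^g(\num{\bar a},\num{\bar x})$ is determinate, and it is true iff $\Psi(\bar x,X)$.
\item $\KL_0$ proves that if $X$ is determinate, then it satisfies each axiom of $\PA^*$.
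\end{enumerate}
The same holds for finitely many sets simultaneously.
\end{lemma}

\begin{proof}
For item 1, apply Lemma \ref{lem:sent}(3) to the formula $Tg(\num{\bar a},v)$ and use Lemma \ref{lem:sent}(1). Item 2 follows from Lemma \ref{lem:sent}(1,2) by external induction on $\Psi$. By item 2, every formula arithmetical in $X$ is equivalent to an atomic formula $Tf(\bar a,\bar x)$ with $f$ primitive recursive. So $\Delta_0$-induction applies to it.
\end{proof}

The next lemma is the core of the argument. We state it abstractly, since it will be used twice. A \df{tree} is a primitive recursive set of sequences which provably contains the empty sequence $\varepsilon$ and is closed under initial segments. We abbreviate $(W)_n$ as $W_n$.

\begin{lemma}[Branch lemma]\label{lem:branch}
Let $\Tree$ be a tree, let $\Phi$ be an arithmetical operator, and let $G(X)$, $X\sqsubseteq Y$ and $R(s,X,Y)$ be arithmetical formulae. Suppose that $\PA^*$ proves:
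\begin{enumerate}
\item[(i)] $G(\emptyset)$, $X\sqsubseteq X$ and $R(\varepsilon,X,Y)$;
\item[(ii)] if $G(W_n)$ and $W_n\sqsubseteq W_{n+1}$ for all $n$, and $H=\Phi(W)$, then $G(H)$ and $W_0\sqsubseteq H$, and for every $s\in\Tree$ with $R(s,W_0,H)$ there is $n$ such that $s\conc n\in\Tree$ and $R(s\conc n,W_n,W_{n+1})$.
\end{enumerate}
Then there is a $\Delta_0$-formula $B(s)$ of $\La_T$ such that, provably in $\KL_0$, $B$ is an unbounded subset of $\Tree$, it is linearly ordered by extension, and every node in $B$ has a child in $B$.
\end{lemma}

\begin{proof}
Let $*$ be a number which codes no sequence. Let $\ell(s)$ be the nearest node to the left of $s$, in the sense of the primitive recursive definition
\[
\ell(\varepsilon)=*,\qquad \ell(s\conc 0)=\ell(s),\qquad
\ell(s\conc(n+1))=\begin{cases}s\conc n&\text{if }s\conc n\in\Tree,\\ \ell(s\conc n)&\text{otherwise.}\end{cases}
\]

\emph{The sets $L_s$ and $H_s$.} Let $\sub(z,r,x)$ be the result of substituting the numerals of $z,r,x$ for three fixed variables in the formula $z$. If $r=*$, or if this result is not a sentence, let $\sub(z,r,x)$ be the sentence $0=S0$. Put
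\[
g(z,s,u)=\sub\bigl(z,\ell(s\conc\pr_0u),\pr_1u\bigr).
\]
Let $\eta(z,s,x)$ be the formula $\Phi^g(z,s,x)$, written with those three variables, and let $h(r,x)=\sub(\qcr{\eta},r,x)$. Define
\[
H_r=\{x\mid Th(r,x)\},\qquad L_s=H_{\ell(s)}.
\]
The set $H_*$ is empty and determinate. The function $g(\qcr{\eta},s,\cdot)$ presents the set $W^s$ whose $n$-th column is $L_{s\conc n}$. For a sequence $s$, the sentence $h(s,x)$ is $\Phi^g$ applied to the numerals of $\qcr{\eta}$, $s$ and $x$. So Lemma \ref{lem:sets}(2) gives:
\begin{equation}\label{eq:step}
\text{if all $L_{s\conc n}$ are determinate, then $H_s$ is determinate and $H_s=\Phi(W^s)$.}
\end{equation}

\emph{Active nodes.} From now on we work in $\KL_0$. Call $r\in\Tree\cup\{*\}$ \df{good} if $H_r$ is determinate and $G(H_r)$ holds. Call a node $s\in\Tree$
\begin{itemize}
\item \df{settled} if $\ell(s)$ and $s$ are good, $L_s\sqsubseteq H_s$, and $R(s,L_s,H_s)$ fails;
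\item \df{active} if $\ell(s)$ is good and $s$ is not settled.
\end{itemize}
By Lemma \ref{lem:sets}(1,2), all three notions are expressed by quantifier-free formulae of $\La_T$. By (i), the root is active.

We claim that every active node has an active child. Suppose that $s$ is active and none of its children is. We first show by quantifier-free induction on $n$ that $\ell(s\conc n)$ is good. For $n=0$ this holds because $\ell(s\conc0)=\ell(s)$. Assume it for $n$. If $s\conc n\notin\Tree$, then $\ell(s\conc(n+1))=\ell(s\conc n)$. If $s\conc n\in\Tree$, then this node is not active, so it is settled. In particular it is good, and it equals $\ell(s\conc(n+1))$. This completes the induction and also shows that all children of $s$ are settled.

Let $W=W^s$. This set is determinate, so it satisfies $\PA^*$ by Lemma \ref{lem:sets}(3). We have $G(W_n)$ for all $n$. We also have $W_n\sqsubseteq W_{n+1}$: either the two sets are equal, or $s\conc n$ is a settled node, $W_n=L_{s\conc n}$ and $W_{n+1}=H_{s\conc n}$. By \eqref{eq:step} and (ii), $s$ is good and $L_s=W_0\sqsubseteq H_s$. Since $s$ is not settled, $R(s,W_0,H_s)$ holds. By (ii) again, there is a child $s\conc n$ with $R(s\conc n,L_{s\conc n},H_{s\conc n})$. This child is not settled, a contradiction. The claim is proved.

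\emph{The branch.} Let $B(s)$ say that $s\in\Tree$ and that, for every initial segment $s'\conc n$ of $s$, the number $n$ is the least one for which $s'\conc n$ is an active node. This is a $\Delta_0$-formula. The root is in $B$, and all members of $B$ are active. Any two members are comparable, because they cannot have a first point of disagreement. By the claim and the least number principle for $\Delta_0$-formulae, every member has a child in $B$. If $B$ were bounded, then by $\Delta_0$-induction it would have a greatest element. But the child of that element in $B$ has a greater code.
\end{proof}

It remains to supply the tree. Fix a positive formula $\Gamma(x,X)$ in negation normal form. In the next definition $\wedge$ and $\forall$ are treated as primitive, and negations are always pushed down to the atoms.

\begin{definition}\label{def:cond}
The \df{patterns} are the subformulae of $\Gamma$, the formula $x\in X$, and their negations. A \df{statement} is a pattern with numerals substituted for its free number variables and with a constant $C$ in place of $X$. A \df{condition} is a coded finite set of statements which contains no false literal of $\La$ and no pair $t\in C$, $t'\notin C$ with $t^\circ=t'^\circ$. A condition $q$ \df{unfolds} a condition $p$ \df{up to} $m$ if $p\subseteq q$ and:
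\begin{enumerate}
\item[(U1)] for each $x\leq m$, $q$ contains $\num{x}\in C$ or $\num{x}\notin C$;
\item[(U2)] $q$ contains a disjunct of every disjunction in $p$, and an instance of every existential statement in $p$;
\item[(U3)] $q$ contains both conjuncts of every conjunction in $p$, and the instances at all $x\leq m$ of every universal statement in $p$.
\end{enumerate}
\end{definition}

There are only finitely many patterns. Therefore these notions are primitive recursive, and ``the statement $\sigma$ is true of $X$'' is an arithmetical formula in $\sigma$ and $X$.

Suppose we are given a primitive recursive relation ``$q$ is an $m$-successor of $p$'' which implies that $q$ unfolds $p$ up to $m$. Its \df{search tree} has nodes $s$ labelled with conditions $p_s$. The root is labelled with the empty condition. The children of $s$ are the sequences $s\conc\langle q,w\rangle$, where $q$ is an $m$-successor of $p_s$ for $m$ equal to the code of $s$, and $w$ is arbitrary. Such a child is labelled with $q$. The only purpose of $w$ is to make every successor occur at children $s\conc n$ with arbitrarily large $n$.

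\begin{lemma}\label{lem:hintikka}
Let $B$ satisfy the conclusion of Lemma \ref{lem:branch} for a search tree. Put $P=\bigcup_{s\in B}p_s$, and interpret $C$ as the set of those $x$ for which the statement $\num{x}\in C$ is in $P$. Provably in $\KL_0$, the set $C$ is piecewise coded, both $C$ and its complement are $\Sigma_1$-definable, and every statement in $P$ is true of $C$.
\end{lemma}

\begin{proof}
The labels increase along $B$. Given $s\in B$ and $m$, choose $s'\in B$ with code greater than both. Then $s'$ extends $s$, and the label $q$ of its child in $B$ unfolds $p_s$ up to $m$. By (U1), $C\cap[0,m]$ can be read off from $q$, and the complement of $C$ consists of those $x$ for which the statement $\num{x}\notin C$ is in $P$. This proves the first two assertions and the truth of the literals in $P$. The truth of the remaining statements follows from (U2) and (U3) by external induction on the patterns.
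\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{th:main}]
Call $q$ an $m$-successor of $p$ if it unfolds $p$ up to $m$ and:
\begin{enumerate}
\item[(K1)] if $p$ contains $\num{x}\in C$, then $q$ contains $\Gamma(\num{x},C)$; if $p$ contains $\num{x}\notin C$, then $q$ contains $\neg\Gamma(\num{x},C)$;
\item[(K2)] there is no sentence $\phi$ such that $q$ contains both $\num{\phi}\in C$ and $\num{\neg\phi}\in C$.
\end{enumerate}
Let $\Tree$ be the search tree. Once we have a branch $B$, the set $C$ of Lemma \ref{lem:hintikka} is a fixed point of $\Gamma$ by (K1) and is consistent by (K2), so we may take $T'=C$. Thus it is enough to verify the hypotheses of Lemma \ref{lem:branch}.

Call a statement positive if it comes from a subformula of $\Gamma$ or from $x\in X$, and negative if it comes from the negation of such a formula. A positive statement remains true when $C$ is enlarged, and a negative one when $C$ is shrunk. Let
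\begin{itemize}
\item $G(X)$ say that $X$ is consistent and sound for $\Gamma$;
\item $\sqsubseteq$ be inclusion, and $\Phi(W)=\Gamma\bigl(\bigcup_nW_n\bigr)$;
\item $R(s,X,Y)$ say that the positive statements in $p_s$ are true of $X$ and the negative ones are true of $Y$.
\end{itemize}
Condition (i) is clear. For (ii) we argue in $\PA^*$. Let $W$ be as in (ii), and put $Z=\bigcup_nW_n$ and $H=\Gamma(Z)$. As the union of an increasing chain of consistent sound sets, $Z$ is consistent and sound. Hence $W_0\subseteq Z\subseteq H$. The set $H$ is sound by monotonicity, and it is consistent because $\Gamma$ preserves consistency.

Assume $R(s,W_0,H)$, and let $m$ be the code of $s$. The positive statements in $p_s$ are true of $W_0$. The negative ones are true of $H$, and hence of $Z$. We form $q$ by adding the following statements to $p_s$.
\begin{itemize}
\item The statements required by (U2) and (U3). We choose them to be true of $W_0$ when they come from a positive statement, and true of $Z$ when they come from a negative one.
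\item The statements required by (K1). If $p_s$ contains $\num{x}\in C$, then $x\in W_0\subseteq\Gamma(W_0)$, so $\Gamma(\num{x},C)$ is true of $W_0$. If $p_s$ contains $\num{x}\notin C$, then $x\notin H=\Gamma(Z)$, so $\neg\Gamma(\num{x},C)$ is true of $Z$.
\item For each $x\leq m$, whichever of $\num{x}\in C$, $\num{x}\notin C$ is true of $Z$.
\end{itemize}
The set $q$ is coded, by $\PA^*$. All its members are true of $Z$, so $q$ is a condition and satisfies (K2). It is therefore an $m$-successor of $p_s$.

The negative statements in $q$ are true of every $W_{n+1}$. Each positive statement in $q$ is either true of $W_0$ or is a literal $\num{x}\in C$ with $x\in Z\cap[0,m]$. By collection, all of them are true of $W_n$ for every sufficiently large $n$. Choosing such an $n$ of the form $\langle q,w\rangle$, we get $s\conc n\in\Tree$ and $R(s\conc n,W_n,W_{n+1})$. This proves (ii).

For the last sentence of the theorem take $\Gamma=\Gs$, and use Lemma \ref{lem:cons} and Fact \ref{fact:coded}. Full induction for $T'$ follows from full induction for $T$.
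\end{proof}

\begin{corollary}\label{cor:collapse}
Consider the theories $\PA+(T=\Gamma(T))$, with or without $\Cons$, where $\Gamma$ is a positive operator such that $\Gw(X)\subseteq\Gamma(X)\subseteq\Gs(X)$ provably in $\PA$. Extended with $\Delta_0$-induction, all of them are definable in one another. The same holds with $\Sigma_n$-induction for any fixed $n\geq1$, and with full induction.
\end{corollary}

\begin{proof}
Each of these theories contains $\KL^-$, and each of the operators preserves consistency by Lemma \ref{lem:cons}. In the presence of $\Sigma_1$-induction, Theorem \ref{th:main}(3) makes every $\Sigma_n$-formula in $T'$ equivalent to a $\Sigma_n$-formula in $T$.
\end{proof}

In the standard model, Theorem \ref{th:main} says that a single algorithm computes a consistent strong Kleene fixed point from \emph{any} weak Kleene fixed point, least or not, consistent or not. Note also that the proof uses $\KL^-$ only through Lemma \ref{lem:sent}. So it applies to any theory of truth with bounded induction in which that lemma holds.

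\section{A variation of the main result}

The branch lemma can also be used to define models of second-order arithmetic. Call a second-order theory \df{definable} in $\Th$ if there is a formula $E(i,x)$ such that $\Th$ proves its axioms when the numbers are left unchanged and the set variables range over the sets $\{x\mid E(i,x)\}$. Recall that $\DC_0$ is $\ACA_0$ together with the scheme
\[
\forall X\exists Y\,\eta(X,Y)\rightarrow\forall X\exists Z\,\bigl((Z)_0=X\wedge\forall n\ \eta((Z)_n,(Z)_{n+1})\bigr),
\]
where $\eta$ is a $\Sigma^1_1$-formula with parameters.

\begin{theorem}\label{th:dc}
$\DC_0$ is definable in $\KL_0$, and $\DC$ is definable in $\KL$.
\end{theorem}

We first reduce the axioms to two sentences. Let $\pi(e,x,X,X')$ be a universal $\Sigma^0_1$-formula and $\theta(e,V,X,Y)$ a universal $\Pi^0_2$-formula. Put
\begin{align*}
\alpha(e,X,X')&=\exists Y\,\forall x\,\bigl(x\in Y\equiv\pi(e,x,X,X')\bigr),\\
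\beta(e,V,X)&=\exists Z\,\bigl((Z)_0=X\wedge\forall n\ \theta(e,V,(Z)_n,(Z)_{n+1})\bigr),\\
\gamma(e,V,X)&=\exists Y\ \theta(e,V,X,Y).
\end{align*}

\begin{fact}\label{fact:dc}
A nonempty family of piecewise coded subsets of a model of $\PA$ satisfies $\DC_0$ if it satisfies the universal closures of
\[
\alpha(e,X,X')\qquad\text{and}\qquad\neg\beta(e,V,X)\rightarrow\exists X'\,\neg\gamma(e,V,X').
\]
\end{fact}

Indeed, the first sentence gives closure under joins, complements and $\Sigma^0_1$-definitions, hence $\ACA_0$. In $\ACA_0$ every $\Sigma^1_1$-formula $\eta(X,Y)$ is equivalent to one of the form $\exists U\,\eta'(X,Y,U)$ with $\eta'\in\Pi^0_2$ (by \cite[Lemma V.1.4]{simpson}). The second sentence, applied to sequences of pairs $(Y,U)$, then gives the instance of the scheme for $\eta$.

\begin{proof}[Proof of Theorem \ref{th:dc}]
We modify Definition \ref{def:cond}. The patterns are now the subformulae of $\alpha,\beta,\gamma$, the formula $x\in X$, and their negations. Statements may contain constants $C_0,C_1,\ldots$ for sets, and the instances of a set quantifier are formed with these constants. A condition contains no clashing pair of literals for any one $C_i$. In (U1) we decide $\num{x}\in C_i$ for all $x,i\leq m$. In (U3) we instantiate a universal set quantifier with all $C_i$ for $i\leq m$. Lemma \ref{lem:hintikka} holds, with the same proof, for the resulting family of sets $C_i$.

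Call $q$ an $m$-successor of $p$ if it unfolds $p$ up to $m$ and:
\begin{enumerate}
\item[(D1)] for all $e,i,j\leq m$, $q$ contains $\alpha(\num{e},C_i,C_j)$ or its negation, and it contains $\beta(\num{e},C_i,C_j)$ or its negation;
\item[(D2)] $p$ contains no statement $\neg\alpha(\num{e},C_i,C_j)$;
\item[(D3)] if $p$ contains $\neg\beta(\num{e},C_i,C_j)$, then $q$ contains $\neg\gamma(\num{e},C_i,C_k)$ for some $k$.
\end{enumerate}
Suppose that the search tree has a branch $B$ as in Lemma \ref{lem:branch}. Every node in $B$ has a child in $B$, so by (D1)--(D3) and Lemma \ref{lem:hintikka} the family of the sets $C_i$ satisfies the hypotheses of Fact \ref{fact:dc}. Thus $E(i,x)=(x\in C_i)$ defines a model of $\DC_0$. Second-order formulae translate into formulae of $\La_T$, so in $\KL$ this model satisfies full induction.

It remains to verify the hypotheses of Lemma \ref{lem:branch}. Let
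\begin{itemize}
\item $G(X)$ be always true;
\item $X\sqsubseteq Y$ say that every column of $X$ is a column of $Y$;
\item $\Phi(W)$ be a set whose columns are all the sets $\Sigma^0_d$-definable from $W$ with number parameters, where the standard number $d$ is large enough for the finitely many definitions used below;
\item $R(s,X,Y)$ say that columns of $X$ can be assigned to the constants in $p_s$ so that all statements in $p_s$ become true, when existential set quantifiers range over the columns of $X$ and universal ones over the columns of $Y$.
\end{itemize}
Every statement has at most one set quantifier, and it stands in front. Condition (i) is clear. For (ii) we argue in $\PA^*$. Let $W$ be as in (ii), let $H=\Phi(W)$, and let $\mathcal{Z}$ be the family of all columns of all the sets $W_n$. Its members are indexed by pairs of numbers, and each of them is a column of $H$. In particular $W_0\sqsubseteq H$.

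Assume $R(s,W_0,H)$, fix an assignment witnessing it, and let $m$ be the code of $s$. Since $\mathcal{Z}$ lies between the columns of $W_0$ and those of $H$, all statements in $p_s$ are true in $\mathcal{Z}$. Moreover:
\begin{itemize}
\item $p_s$ satisfies (D2), because the set $\{x\mid\pi(e,x,C_i,C_j)\}$ is a column of $H$.
\item If $p_s$ contains $\neg\beta(\num{e},C_i,C_j)$, then some $X'\in\mathcal{Z}$ satisfies $\neg\gamma(e,C_i,X')$ in $\mathcal{Z}$. Otherwise, start from $C_j$ and repeatedly pass from $X$ to the set $Y\in\mathcal{Z}$ of least index with $\theta(e,C_i,X,Y)$. The resulting sequence is defined from $W$ by a fixed arithmetical formula. So it is a column of $H$, and it witnesses $\beta(e,C_i,C_j)$, contrary to $R(s,W_0,H)$.
\end{itemize}
Assign arbitrary members of $\mathcal{Z}$ to the unused constants $C_i$ with $i\leq m$. Use fresh constants for the sets needed in (U2) and (D3), and make all choices according to truth in $\mathcal{Z}$. We obtain an $m$-successor $q$ of $p_s$ all of whose statements are true in $\mathcal{Z}$.

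For every sufficiently large $n$, the values of the constants in $q$, together with witnesses for all existential set quantifiers in $q$, are columns of $W_n$. The universal statements in $q$ remain true over the columns of $W_{n+1}$, which belong to $\mathcal{Z}$. Taking such an $n$ of the form $\langle q,w\rangle$, we get $R(s\conc n,W_n,W_{n+1})$, as required.
\end{proof}

\begin{corollary}
Each of $\WKF_0$, $\KF_0$ and $\KF_0+\Cons$ is mutually definable with $\DC_0$. Each of $\WKF$, $\KF$ and $\KF+\Cons$ is mutually definable with $\AC$ and with $\DC$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:dc} and Corollary \ref{cor:collapse}, it suffices to define $\KF_0$ in $\DC_0$ and $\KF$ in $\AC$. This is Aczel's argument (see \cite{feferman}). Under $\Sigma^1_1$ choice, the $\Sigma^1_1$-classes are closed under positive operators, so diagonalising a universal $\Sigma^1_1$-formula gives a $\Sigma^1_1$ fixed point of $\Gs$. The theory $\DC_0$ proves both choice and induction for $\Sigma^1_1$-formulae. Hence for every $m$ the fixed point has a coded subset of greatest cardinality contained in $[0,m]$, which shows that it is piecewise coded.
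\end{proof}

In particular, this determines the strength of bounded induction for weak Kleene truth. The theory $\WKF_0$ has exactly the arithmetical consequences of $\DC_0$, whose proof-theoretic ordinal is $\varphi\omega0$ by \cite{cantini86}.

\section{Appendix}

Here we settle the first two questions of Section 2 for the theories without induction. We begin by showing that bounded induction cannot be dropped from Theorem \ref{th:main}, or even replaced with induction for determinate sets.

\begin{theorem}\label{th:negative}
$\KF^-$ is not definable in $\WKF^-+\Cons$. This remains so if the latter theory is extended with induction for all determinate sets.
\end{theorem}

\begin{proof}
Let $M$ be a nonstandard model of $\PA$ in which every element is definable. Say that $\neg\phi$ \df{depends} on $\phi$, that $\phi\vee\psi$ depends on $\phi$ and $\psi$, that $\exists v\,\phi$ depends on all $\phi(\num{x})$, and that $Tt$ depends on $t^\circ$ if this is a sentence. Let the arithmetical formula $\rho(x,k)$ say that $x$ is a sentence and no coded chain of dependence starting from $x$ has more than $k$ steps. Call a sentence $x$ \df{shallow} if $M\models\rho(x,k)$ for some standard $k$.

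A sentence is shallow iff all sentences on which it depends are shallow. For the nontrivial direction, note that in this case they all satisfy $\rho(\cdot,k)$ for every nonstandard $k$, and hence, by underspill, for one standard $k$. Evaluate the shallow sentences classically, by external recursion on $k$. Here $Tt$ gets the value of $t^\circ$, and is false if $t^\circ$ is not a sentence. Let $T_0$ be the set of true shallow sentences. It decides exactly the shallow sentences, so $(M,T_0)\models\WKF^-+\Cons$. If all $\phi(\num{x})$ are determinate, then they satisfy $\rho(\cdot,k)$ for a common standard $k$. So every determinate set is definable in $M$ and therefore inductive.

Let $S$ be any set with $(M,S)\models\KF^-$. We show that $S$ is not definable in $(M,T_0)$. For the rest of the proof, determinateness refers to $S$. We say that a determinate sentence is true if it is in $S$, and false otherwise. By external induction, shallow sentences are determinate and have the same values as in $T_0$. We also have the following property of the strong scheme:
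\begin{quote}
a disjunction or an existential sentence with one determinate true component is determinate and true.
\end{quote}

If $z<x$ and $z$ is a formula $\delta(v)$ of $\La$, let $d(x,z,y)$ be the sentence $\delta(\num{y})\wedge\forall v\,(\delta(v)\rightarrow v=\num{y})$. Otherwise let it be $0=S0$. Consider the $\La_T$-formula
\[
\st(x)=\exists y\,\neg\exists z\ Td(x,z,y).
\]
For standard $x$, the sentence $\st(\num{x})$ is shallow and true, because finitely many formulae cannot define all elements of $M$. Let $x$ be nonstandard. Every $y$ is defined by some standard $z<x$, so the sentence $\exists z\,Td(\num{x},z,\num{y})$ has a shallow true instance, and is therefore determinate and true. Hence $\st(\num{x})$ is determinate and false. Now put
\[
\tau(x)=\exists k\,\bigl(\st(k)\wedge\rho(x,k)\wedge Tx\bigr).
\]
Consider the instance of $\tau(\num{x})$ at $k$. If $k$ is nonstandard or $\rho(x,k)$ fails, then it has a determinate false conjunct, so it is determinate and false. Otherwise $x$ is shallow, and the instance is determinate with the same value as $x$. Thus $T_0$ is a determinate set of $(M,S)$, presented by $g(u)=\tau(\num{u})$.

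By Lemma \ref{lem:sets}(2), for every standard $\La_T$-formula $\psi(x)$ and every $a\in M$,
\[
(M,T_0)\models\psi(a)\quad\text{iff}\quad\psi^g(\num{a})\in S.
\]
The map $(\psi,a)\mapsto\psi^g(\num{a})$ is primitive recursive, and all parameters from $M$ are definable. So if $S$ were definable in $(M,T_0)$, this structure would define its own satisfaction relation, contrary to Tarski's theorem.
\end{proof}

The consistency axiom behaves differently. The following proof uses the stage comparison relations of Moschovakis \cite{moschovakis}. Sato \cite{sato} used arbitrary fixed points of such relations to obtain least fixed points in class theory, and we adapt that idea.

\begin{theorem}
$\KF^-+\Cons$ is definable in $\KF^-$.
\end{theorem}

\begin{proof}
By external induction, $\KF^-$ proves $T\psi(\num{\bar x})\equiv\psi(\bar x)$ for every standard formula $\psi$ in which $T$ occurs only positively (see \cite{cantini89}). Together with the diagonalisation used in Lemma \ref{lem:branch}, this gives a definable fixed point of every positive operator. The equivalence
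\[
v\in A_u\ \equiv\ u\notin\Gs\bigl(\{w\mid v\notin\Gs(A_w)\}\bigr)
\]
has $A$ occurring positively on the right, so some definable family $(A_u)$ satisfies it. Putting $A'_v=\{w\mid v\notin\Gs(A_w)\}$, we have
\begin{equation}\label{eq:stage}
v\in A_u\equiv u\notin\Gs(A'_v),\qquad v\in A'_u\equiv u\notin\Gs(A_v).
\end{equation}
Call a definable set $Z$ a \df{segment} if it is consistent and sound for $\Gs$, and for every $v\in Z$ we have $A_v=A'_v\subseteq Z$ and $\Gs(A_v)\subseteq Z$. By \eqref{eq:stage},
\begin{equation}\label{eq:below}
\text{if $Z$ is a segment and $x\notin Z$, then $Z\subseteq A_x\cap A'_x$.}
\end{equation}
It follows that segments are linearly ordered by inclusion: if $Z,Z'$ are segments and $x\in Z'\setminus Z$, then $Z\subseteq A_x\subseteq Z'$.

Let $Z$ be a segment and $x\in\Gs(Z)\setminus Z$. For $v\notin Z$, \eqref{eq:below} gives $x\in\Gs(A_v)\cap\Gs(A'_v)$, so $v\notin A_x\cup A'_x$ by \eqref{eq:stage}. Together with \eqref{eq:below} for $x$, this shows that $A_x=A'_x=Z$. Hence, using Lemma \ref{lem:cons}, $\Gs(Z)$ is again a segment.

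Let $T'$ be the union of all those sets $\Gs(A_u)$ which are segments. It is definable, and as the union of a chain of segments it is a segment. If there were $x\in\Gs(T')\setminus T'$, then $\Gs(A_x)=\Gs(T')$ would be a segment containing $x$, and so $x$ would belong to $T'$. Therefore $T'$ is a consistent fixed point of $\Gs$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{avigad} J. Avigad, On the relationship between $\mathrm{ATR}_0$ and $\widehat{\mathrm{ID}}_{<\omega}$, \emph{Journal of Symbolic Logic} 61 (1996), 768--779.

\bibitem{cd} J. Cain and Z. Damnjanovic, On the weak Kleene scheme in Kripke's theory of truth, \emph{Journal of Symbolic Logic} 56 (1991), 1452--1468.

\bibitem{cantini86} A. Cantini, On the relation between choice and comprehension principles in second order arithmetic, \emph{Journal of Symbolic Logic} 51 (1986), 360--373.

\bibitem{cantini89} A. Cantini, Notes on formal theories of truth, \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 35 (1989), 97--130.

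\bibitem{cieslinski} C. Cieśliński, Nonconservativity of $\CT^-+\mathrm{PS}$ over $\PA$, arXiv:2612.11590 (2026).

\bibitem{ep} A. Enayat and F. Pakhomov, Truth, disjunction, and induction, \emph{Archive for Mathematical Logic} 58 (2019), 753--766.

\bibitem{feferman} S. Feferman, Reflecting on incompleteness, \emph{Journal of Symbolic Logic} 56 (1991), 1--49.

\bibitem{fujimoto} K. Fujimoto, Relative truth definability of axiomatic truth theories, \emph{Bulletin of Symbolic Logic} 16 (2010), 305--344.

\bibitem{halbach} V. Halbach, Reducing compositional to disquotational truth, \emph{Review of Symbolic Logic} 2 (2009), 786--798.

\bibitem{ks} R. Kossak and J. H. Schmerl, \emph{The Structure of Models of Peano Arithmetic}, Oxford University Press, 2006.

\bibitem{kripke} S. Kripke, Outline of a theory of truth, \emph{Journal of Philosophy} 72 (1975), 690--716.

\bibitem{lelyk} M. Łełyk, Model theory and proof theory of the global reflection principle, \emph{Journal of Symbolic Logic} 88 (2023), 738--779.

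\bibitem{positive} M. Łełyk and B. Wcisło, Models of positive truth, \emph{Review of Symbolic Logic} 12 (2019), 144--172.

\bibitem{moschovakis} Y. N. Moschovakis, \emph{Elementary Induction on Abstract Structures}, North-Holland, 1974.

\bibitem{rw} M. Rathjen and A. Weiermann, Reverse mathematics and well-ordering principles, in \emph{Computability in Context}, Imperial College Press, 2011, 351--370.

\bibitem{sato} K. Sato, Full and hat inductive definitions are equivalent in NBG, \emph{Archive for Mathematical Logic} 54 (2015), 75--112.

\bibitem{schutte} K. Sch\"utte, \emph{Proof Theory}, Springer, 1977.

\bibitem{simpson} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd edition, Cambridge University Press, 2009.

\bibitem{wl} B. Wcisło and M. Łełyk, Notes on bounded induction for the compositional truth predicate, \emph{Review of Symbolic Logic} 10 (2017), 455--480.

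\end{thebibliography}

\end{document}
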